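\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\MD}{\mathbb M_D}
\newcommand{\A}{\mathbf A}
\newcommand{\e}{\epsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\di}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ol}{\overline}
\newcommand{\av}[1]{\big[\!\big[#1\big]\!\big]}
\allowdisplaybreaks

\begin{document}
\begin{center}
\LARGE Existence of weak solutions for the Armstrong--Frederick and Chaboche models of cyclic plasticity with and without inertial effects
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study rate-independent plasticity with nonlinear kinematic hardening of Armstrong--Frederick and Chaboche type on a bounded Lipschitz domain in two or three dimensions. The constitutive law is neither associative nor monotone. We prove global existence for large data, in the dynamic and in the quasistatic case, provided that the saturation value of the back stress is smaller than the yield stress. The model is not regularized in any way. The flow rule and the hardening law hold pointwise almost everywhere, concentrated plastic strain obeys perfect plasticity with the saturated yield stress, and the energy is balanced at all times. The proof splits the flow rule into a variational inequality and an energy inequality and uses both at a single material point.
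\end{abstract}

\noindent{\it AMS Subject classifications:} 74C05, 74H20, 35Q74, 49J40, 47J40.\\[1mm]
{\it Keywords:} cyclic plasticity, Armstrong--Frederick model, non-associative flow rules, hyperbolic systems, existence results, weak solutions, energy inequality.

\section{Introduction}

Metals under repeated loading yield earlier in reverse, harden less and less, and accumulate strain from cycle to cycle. The standard description of these effects is the law of Armstrong and Frederick \cite{AF}, in which the centre of the yield surface follows the plastic strain and is pulled back by a recovery term. Chaboche's model superposes several such laws \cite{Cha}.

Existence theory in small-strain plasticity rests on monotonicity, see \cite{Alb}. For perfect plasticity, where the plastic strain is a measure, we refer to \cite{Suq,DDM} in the quasistatic and to \cite{AL} in the dynamic case. The recovery term destroys monotonicity. It also contains the product of the back stress and the modulus of the plastic strain rate, which is not continuous under weak convergence.

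At one material point the law is well posed \cite{BK}. The boundary value problem was taken up by Che\l mi\'nski \cite{Che}, who obtained partial results and left the existence of solutions open. Che\l mi\'nski, Neff and Owczarek \cite{CNO} added Cosserat effects and relaxed the flow rule to an inequality of energy type. Francfort and Stefanelli \cite{FS} constructed quasistatic evolutions in a rescaled time, after mollifying the back stress in the flow rule. To the best of our knowledge, no existence theorem is available for the unmodified multi-dimensional model with its actual flow rule.

The aim of this paper is to prove such a theorem. Our argument resembles the way in which Heinemann and Kraus \cite{HK15} (see also \cite{HK11}) treat damage in an elastic body with inertia and without viscosity. They do not pass to the limit in the differential inclusion itself. They replace it by a one-sided variational inequality and an energy inequality, which survive weak convergence because the critical terms have a sign. Related splittings underlie the energetic theory of rate-independent systems \cite{MR}.

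Used on the whole body, such a splitting gives only a relaxed hardening law. We work at a single point. The energy inequality, localized by blow-up, shows that the fluctuations of an approximating sequence do no positive work at almost every point. The variational inequality, together with the irreversibility of the accumulated plastic strain, shows that every fluctuation does positive work, up to a Gronwall term (Lemmas \ref{lem:drucker} and \ref{lem:stab}). Since Gronwall's lemma is applied for fixed $x$, no bound on the strain rate that is uniform in $x$ is needed. The blow-up technique is that of Fonseca and M\"uller \cite{FM}, and the comparison with one exact trajectory follows the relative energy method \cite{Daf}. The estimate of the time derivatives is an energy inequality of second order in the sense of Krej\v c\'\i\ \cite{Kre}.

We need one restriction on the material: the back stress must saturate below the yield stress. The works \cite{Che,CNO,FS} are therefore not special cases of our result. The threshold is sharp for our key inequality (Remark \ref{rem:sharp}). Existence beyond it remains open, and so does uniqueness.

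\subsection{Energies and evolutionary equations}

The unknowns are the displacement $u$, the stress $\sigma$, the trace-free plastic strain $p$, and normalized back stresses $\chi=(\chi_1,\dots,\chi_J)$. The total back stress is $X:=\sum_j b_j\chi_j$. The system reads
\begin{subequations}\label{eq:sys}
\begin{align}
&\textit{balance of forces:}&&\varrho\ddot u-\di\sigma=f,\label{eq:force}\\
&\textit{strain decomposition:}&&\e(u)=\A\sigma+p,\label{eq:kin}\\
&\textit{flow rule:}&&|\sigma_D-X|\le k,\qquad(\sigma_D-X):\dot p=k|\dot p|,\label{eq:flow}\\
&\textit{hardening:}&&\dot\chi_j=\gamma_j(\dot p-|\dot p|\chi_j),\qquad j=1,\dots,J,\label{eq:hard}
\end{align}
\end{subequations}
with $u=w$ on $\partial\Omega$ and initial conditions. Here $\e(u)$ is the symmetric gradient, $\A$ the compliance tensor, $\sigma_D$ the deviator and $k$ the yield stress. The case $J=1$ is the Armstrong--Frederick model, and $\varrho=0$ is the quasistatic case.

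The free energy density is $\frac12\A\sigma:\sigma+\sum_j\frac{b_j}{2\gamma_j}|\chi_j|^2$. The dissipation rate is read off from the identity
\begin{equation}\label{eq:power}
\sigma:\dot p=\frac{\mathrm d}{\mathrm dt}\sum_j\frac{b_j}{2\gamma_j}|\chi_j|^2+\Big(k+\sum_jb_j|\chi_j|^2\Big)|\dot p|,
\end{equation}
which follows from \eqref{eq:flow} and \eqref{eq:hard}. If $s(t):=\int_0^t|\dot p|$ is the accumulated plastic strain, variation of constants in \eqref{eq:hard} gives
\begin{equation}\label{eq:sat}
|\chi_j(t)|\le1-(1-|\chi_j(0)|)\,\ee^{-\gamma_js(t)}.
\end{equation}
Thus the stress deviator is bounded and the plastic strain may concentrate, as in perfect plasticity.

Section \ref{sec:ass} lists the assumptions. Section \ref{sec:main} states the results for \eqref{eq:sys} and for a viscous regularization. The proofs are given in Section \ref{sec:proofs}.

\section{Notation and assumptions}\label{sec:ass}

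Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be a bounded Lipschitz domain, $\Omega_t:=\Omega\times(0,t)$ and $n':=n/(n-1)$. By $\MD$ we denote the symmetric trace-free matrices with the Euclidean norm. Target spaces of Lebesgue and Sobolev spaces are mostly omitted. A measure $p\in\mathcal M(\ol\Omega;\MD)$ is decomposed as $p=p^a\dd x+p^s$ with respect to the Lebesgue measure. The variation of $t\mapsto p^s(t)$ on $[0,t]$ in the norm of $\mathcal M(\ol\Omega;\MD)$ is written $\operatorname{Var}(p^s;0,t)$.

The tensor $\A$ is constant, symmetric and positive definite on symmetric matrices. The constants $\varrho\ge0$ and $k,b_j,\gamma_j>0$ satisfy
\begin{equation}\label{eq:ass}
b:=\sum_{j=1}^Jb_j<k.
\end{equation}
We put $K:=k+b$, $\kappa:=k/b>1$ and $\psi(x):=\min\{x,x^2\}$ for $x\geq0$.

Two classical results will be used.
\begin{itemize}
\item (\cite[Ch.~II]{Tem}) We have $\|v\|_{L^{n'}}\le C\|\e(v)\|_{L^1}$ for $v\in H^1_0(\Omega)$, and sets on which $\|v\|_{L^1}+\|\e(v)\|_{L^1}$ is bounded are precompact in $L^{6/5}(\Omega)$. If $\Pi_r$ is the $L^2(B_r)$-projection onto the infinitesimal rigid motions, then
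\begin{equation}\label{eq:korn}
\|v-\Pi_rv\|_{L^{n'}(B_r)}\le C\|\e(v)\|_{L^1(B_r)}
\end{equation}
with $C$ independent of $r$.
\item (\cite{GHH}) There is a linear right inverse $\mathcal B$ of the divergence which maps the functions in $L^q(\Omega)$ with mean zero boundedly into $W^{1,q}_0(\Omega;\R^n)$ for all $1<q<\infty$.
\end{itemize}

\section{Main results}\label{sec:main}
\subsection{Notion of weak solutions and existence results}

The data are assumed to satisfy:
\begin{align*}
&\textit{boundary data:}&&w\in H^3(0,T;H^1(\Omega)),\\
&\textit{initial values:}&&u^0-w(0)\in H_0^1(\Omega),\quad\e(u^0)=\A\sigma^0+p^0,\quad p^0\in L^2(\Omega;\MD),\\
&&&\chi_j^0\in L^\infty(\Omega;\MD),\quad|\chi^0_j|<1\text{ and }|\sigma_D^0-X^0|\le k\text{ a.e.},\\
&\textit{if }\varrho>0:&&f\in H^1(0,T;L^2(\Omega)),\quad\di\sigma^0\in L^2(\Omega),\quad v^0-\dot w(0)\in H_0^1(\Omega),\\
&\textit{if }\varrho=0:&&f=0,\quad\di\sigma^0=0.
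\end{align*}

\begin{definition}[Weak solution]\label{def:weak}
A tuple $(u,\sigma,p,\chi)$ is a weak solution of \eqref{eq:sys} if it has the following properties.
\begin{itemize}
\item Spaces:
\begin{align*}
&u\in W^{1,\infty}(0,T;L^{n'}(\Omega)),\quad\varrho u\in W^{2,\infty}(0,T;L^2(\Omega)),\quad\sigma\in W^{1,\infty}(0,T;L^2(\Omega)),\\
&p\in\operatorname{Lip}([0,T];\mathcal M(\ol\Omega;\MD)),\quad p^a,\chi_j\in W^{1,1}(0,T;L^1(\Omega;\MD)),\quad|\chi_j|\le1,
\end{align*}
with $(u,\sigma,p,\chi)(0)=(u^0,\sigma^0,p^0,\chi^0)$ and, if $\varrho>0$, $\dot u(0)=v^0$.
\item Equation \eqref{eq:force} holds in the sense of distributions, and for all $t$
\begin{equation}\label{eq:wkin}
\e\big((u-w)\mathbf 1_\Omega\big)=(\A\sigma-\e(w))\mathbf 1_\Omega+p\quad\text{in }\mathcal D'(\R^n).
\end{equation}
\item The triple $(\sigma,p^a,\chi)$ satisfies \eqref{eq:flow} and \eqref{eq:hard} a.e.\ in $\Omega_T$.
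\item Total energy inequality for all $t\in[0,T]$:
\begin{equation}\label{eq:EI}
\mathcal E(t)+\mathcal K(t)+\mathcal D(0,t)\le\mathcal E(0)+\mathcal K(0)+\mathcal W_{\rm ext}(0,t)
\end{equation}
with
\begin{align*}
&\textit{free energy:}&&\mathcal E:=\int_\Omega\Big(\tfrac12\A\sigma:\sigma+\sum_j\tfrac{b_j}{2\gamma_j}|\chi_j|^2\Big),\\
&\textit{kinetic energy:}&&\mathcal K:=\int_\Omega\tfrac\varrho2|\dot u|^2,\\
&\textit{dissipation:}&&\mathcal D(0,t):=\int_{\Omega_t}\Big(k+\sum_jb_j|\chi_j|^2\Big)|\dot p^a|+K\operatorname{Var}(p^s;0,t),\\
&\textit{external work:}&&\mathcal W_{\rm ext}(0,t):=\int_{\Omega_t}\big(\sigma:\e(\dot w)+f\cdot(\dot u-\dot w)+\varrho\ddot u\cdot\dot w\big).
\end{align*}
\end{itemize}
\end{definition}

\begin{remark}
Identity \eqref{eq:wkin} contains \eqref{eq:kin} and the usual relaxed Dirichlet condition, which allows for plastic slip on $\partial\Omega$. If $p^s=0$, then all of \eqref{eq:sys} holds almost everywhere and $u=w$ on $\partial\Omega$. In general, \eqref{eq:EI} is the flow rule for $p^s$. It states that the stress spends on $p^s$ the largest power compatible with $|\sigma_D|\le K$, cf.\ \eqref{eq:hill} below. Hence slip surfaces are perfectly plastic with the saturated yield stress.
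\end{remark}

\begin{theorem}\label{thm:main}
Under the assumptions of Section \ref{sec:ass} and for all data as above, system \eqref{eq:sys} has a weak solution. Every weak solution satisfies \eqref{eq:EI} with equality.
\end{theorem}

\subsection{Notion of solutions for a regularized system and existence results}

For $\delta>0$ we replace \eqref{eq:flow} by the Perzyna law
\begin{equation}\label{eq:perz}
\delta\dot p=G(\sigma_D-X),\qquad G(\xi):=(|\xi|-k)_+\frac{\xi}{|\xi|}.
\end{equation}
The map $G$ is $1$-Lipschitz. An equivalent form of \eqref{eq:perz} is
\begin{equation}\label{eq:perz2}
\sigma_D=X+k\nu+\delta\dot p\qquad\text{with }|\nu|\le1,\quad\nu:\dot p=|\dot p|.
\end{equation}

\begin{definition}[Solution of the regularized system]\label{def:reg}
We require
\begin{align*}
&u-w\in C^1([0,T];H^1_0),\quad\varrho u\in C^2([0,T];L^2),\quad\sigma\in C^1([0,T];L^2),\\
&p\in W^{2,\infty}(0,T;L^2),\quad\chi_j\in W^{1,\infty}(0,T;L^2),\quad|\chi_j|\le1,
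\end{align*}
the initial conditions, and the equations \eqref{eq:force}, \eqref{eq:kin}, \eqref{eq:hard}, \eqref{eq:perz}.
\end{definition}

\begin{theorem}\label{thm:reg}
For every $\delta>0$ the regularized system has a solution. It satisfies $\dot p(0)=0$ and, for a.e.\ $t$,
\begin{align}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\tfrac12\big(\varrho|\dot u|^2+\A\sigma:\sigma\big)+\int_\Omega\sigma:\dot p&=\int_\Omega\big(\sigma:\e(\dot w)+f\cdot(\dot u-\dot w)+\varrho\ddot u\cdot\dot w\big),\label{eq:E1}\\
\frac{\mathrm d}{\mathrm dt}\int_\Omega\tfrac12\big(\varrho|\ddot u-\ddot w|^2+\A\dot\sigma:\dot\sigma\big)+\int_\Omega\dot\sigma:\ddot p&=\int_\Omega\big(\dot\sigma:\e(\ddot w)+(\dot f-\varrho\dddot w)\cdot(\ddot u-\ddot w)\big).\label{eq:E2}
\end{align}
The values $\dot\sigma(0)$ and $\varrho\ddot u(0)$ do not depend on $\delta$.
\end{theorem}

\section{Proof of the existence theorems}\label{sec:proofs}
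\subsection{Existence proof for the regularized system}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $q\in W^{1,\infty}(0,T;L^2(\Omega;\MD))$ with $q(0)=0$, and put $p:=p^0+\int_0^tq$. Define $\chi_j$ by the linear equation \eqref{eq:hard}, and $(u,\sigma)$ by the linear problem \eqref{eq:force}, \eqref{eq:kin}.

For $\varrho=0$ this problem is solved by the Lax--Milgram lemma. For $\varrho>0$ the pair $(\dot u-\dot w,\sigma)$ solves an evolution equation in $L^2\times L^2$ whose generator is skew-adjoint for the energy scalar product and has the domain $H_0^1\times\{\di\sigma\in L^2\}$. The initial value lies in the domain and the right-hand side is $W^{1,1}$ in time, so the solution is classical. In both cases the energy identities \eqref{eq:E1} and \eqref{eq:E2} hold. Since $q(0)=0$, the values $\dot\sigma(0)$ and $\varrho\ddot u(0)$ depend on the data only.

Set $\mathcal Tq:=G(\sigma_D-X)/\delta$, so that $\mathcal Tq(0)=0$. For two inputs $q,\tilde q$, the energy estimate and \eqref{eq:hard} give
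\[
\|(\sigma-\tilde\sigma)(t)\|_{L^2}\le C\int_0^t\|q-\tilde q\|_{L^2},\qquad|\chi_j-\tilde\chi_j|(t)\le2\gamma_j\int_0^t|q-\tilde q|.
\]
In the second estimate we used $|\tilde\chi_j|\le1$ and dropped the term $-\gamma_j|q||\chi_j-\tilde\chi_j|^2$. So some power of $\mathcal T$ is a contraction in $C([0,T];L^2)$.

By \eqref{eq:E2} and $|\dot\chi_j|\le2\gamma_j|q|$ we also have $\|\partial_t\mathcal Tq(t)\|_{L^2}\le C_\delta(1+\int_0^t\|\dot q\|_{L^2})$. Therefore $\mathcal T$ preserves the set $\{q(0)=0,\ \|\dot q(t)\|_{L^2}\le C_\delta\ee^{C_\delta t}\}$, which is closed in $C([0,T];L^2)$. Its fixed point is the desired solution.
\end{proof}

\subsection{The constitutive law at a material point}

In this subsection all functions depend on time only. The existence statement below is known, cf.\ \cite{BK}. We include a short proof.

\begin{lemma}[Stress-driven evolution]\label{lem:ref}
Let $\tau\in H^1(0,T;\MD)$ with $|\tau|\le K-h$ for some $h>0$. Let $|\chi^0_j|<1$, $|\tau(0)-X^0|\le k$ and $p^0\in\MD$. Then \eqref{eq:flow}, \eqref{eq:hard} with $\sigma_D=\tau$ have a solution $(p,\chi)\in H^1(0,T)$ with these initial values.
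\end{lemma}

\begin{proof}
Solve the ordinary differential equations \eqref{eq:hard}, \eqref{eq:perz} and write $\dot p=\lambda\omega$ with $\lambda\ge0$, $|\omega|=1$. Where $\lambda>0$ we have $\tau-X=(k+\delta\lambda)\omega$. With $\beta_j:=1-\chi_j:\omega\ge0$ this gives
\[
\delta\dot\lambda=\dot\tau:\omega-\lambda\sum_jb_j\gamma_j\beta_j,\qquad\sum_jb_j\beta_j=K+\delta\lambda-\tau:\omega\ge h.
\]
Multiplying by $\lambda$ and using $\lambda(0)=0$, we find $h\min_j\gamma_j\,\|\lambda\|_{L^2}\le\|\dot\tau\|_{L^2}$.

Along a sequence $\delta\searrow0$ we thus have $\dot p_\delta\rightharpoonup\dot p$ and $\lambda_\delta\rightharpoonup\lambda$ in $L^2$, and $\chi_\delta\to\chi$ uniformly. In \eqref{eq:perz2}, $\nu_\delta\to\nu:=(\tau-X)/k$ in $L^2$. The relations $\dot p_\delta=\lambda_\delta\nu_\delta$, $\lambda_\delta=\nu_\delta:\dot p_\delta$ and $|\nu_\delta|\le1$ pass to the limit. Hence $\lambda=|\dot p|=\nu:\dot p$, and both laws follow.
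\end{proof}

The next lemma is a strict form of Drucker's inequality. The variable $s$ is the arc length of the plastic strain path.

\begin{lemma}[Work relative to a frozen state]\label{lem:drucker}
Let $\chi_0,\nu\in\MD$ with $|\chi_0|,|\nu|\le1$. Let $\omega:[0,L]\to\MD$ be measurable with $|\omega|=1$, and let $\chi'=\omega-\chi$, $\chi(0)=\chi_0$. Then, for $\kappa>1$ and $\theta:=\frac12\min\{\kappa-1,1\}$,
\[
W_\kappa:=\int_0^L\big((\chi-\chi_0):\omega+\kappa(1-\nu:\omega)\big)\dd s\ \ge\ \theta\Big(\tfrac13(1-|\chi_0|)\psi(L)+(1-|\nu|)L\Big).
\]
\end{lemma}

\begin{proof}
We have
\[
W_\kappa\ge(1-\theta)W_1+\theta W_2+\theta\int_0^L(1-\nu:\omega)\dd s\qquad\text{and}\qquad L-1+\ee^{-L}\ge\tfrac13\psi(L).
\]
It therefore suffices to prove
\begin{equation}\label{eq:W12}
W_1\ge0,\qquad W_2\ge(1-|\chi_0|)(L-1+\ee^{-L}).
\end{equation}
Both quantities are affine in $\nu$, so we may assume $|\nu|=1$.

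Put $m:=\omega-\nu$, $a:=\nu-\chi_0$ and $\vartheta(s):=1-\ee^{-s}$, and let $y'=m-y$, $y(0)=0$. Then $\chi-\chi_0=y+\vartheta a$ and $1-\nu:\omega=-m:\nu=|m|^2/2$. Moreover,
\[
\int_0^Ly:m=\tfrac12|y(L)|^2+\int_0^L|y|^2,\qquad\int_0^L(y-m):\nu=-y(L):\nu=\int_0^L\ee^{s-L}\frac{|m|^2}2.
\]
Consequently,
\begin{equation}\label{eq:W1}
W_1=\tfrac12|y(L)|^2+\int_0^L\Big(|y|^2+\ee^{s-L}\frac{|m|^2}2+\vartheta\,a:\omega\Big)\dd s.
\end{equation}
Since $a:\omega\ge1-|\chi_0|-|m|^2/2$, we obtain
\[
W_1\ge(1-|\chi_0|)\int_0^L\vartheta+\int_0^L\big(\ee^{s-L}+\ee^{-s}-1\big)\frac{|m|^2}2.
\]
Adding $\int_0^L|m|^2/2$ proves the bound for $W_2$. The estimate also shows $W_1\ge0$ for $L\le1$, because then $\ee^{s-L}+\ee^{-s}\ge2\ee^{-1/2}>1$.

Now let $L\ge1$ and $\vartheta_L:=\vartheta(L)$. The Cauchy--Schwarz inequality gives $\int_0^L\ee^{s-L}|m|^2\ge|y(L)|^2$. From $|\nu-a|\le1$ we get $a:\nu\ge|a|^2/2$. Insert $\omega=\nu+y'+y$ in the last term of \eqref{eq:W1}, integrate by parts and complete the squares:
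\begin{align*}
W_1&\ge|y(L)|^2+\vartheta_L\,a:y(L)+\int_0^L\big(|y|^2+(1-2\ee^{-s})\,a:y\big)\dd s+\tfrac12|a|^2(L-\vartheta_L)\\
&\ge\tfrac14|a|^2\big(-\vartheta_L^2-(L-2\vartheta_L^2)+2(L-\vartheta_L)\big)=\tfrac14|a|^2\big(L-1+\ee^{-2L}\big)\ge0.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:sharp}
For $\kappa<1$ the work $W_\kappa$ can be negative. Take $|\nu|=1$ and let $\omega$ oscillate between $\pm\nu$ with mean $\alpha\nu$, where $\kappa<\alpha<1$. If first the frequency and then $L$ tend to infinity, $W_\kappa/L$ tends to $\alpha(\alpha-\chi_0:\nu)+\kappa(1-\alpha)$. For $\chi_0$ near $\nu$ this is close to $(1-\alpha)(\kappa-\alpha)<0$.
\end{remark}

We now let the reference state move. The essential feature of the following estimate is that its Gronwall weight $V$ involves the reference path only.

\begin{lemma}[Work relative to a moving state]\label{lem:stab}
Let $\kappa>1$, $\gamma>0$, and let $p^*,\chi^*,\nu\in W^{1,1}(0,T;\MD)$ satisfy
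\[
|\nu|\le1,\qquad\nu:\dot p^*=|\dot p^*|,\qquad\dot\chi^*=\gamma(\dot p^*-|\dot p^*|\chi^*),\qquad|\chi^*(0)|<1.
\]
Put $V(t):=\int_0^t(|\dot p^*|+|\dot\nu|)$. There are $\eta,c,C>0$ with the following property. Let $t_0\le t$ with $V(t)-V(t_0)\le\eta$, and let $p,\chi\in W^{1,1}(t_0,t;\MD)$ satisfy $|\chi|\le1$ and $\dot\chi=\gamma(\dot p-|\dot p|\chi)$. Set
\[
r(\cdot):=\int_{t_0}^{\,\cdot}(|\dot p|-|\dot p^*|),\qquad d(t):=|r(t)|+|\chi(t)-\chi^*(t)|+\Big|\int_{t_0}^t(\dot p-\dot p^*)\Big|.
\]
Then
\begin{multline}\label{eq:stab}
W:=\int_{t_0}^t\big((\chi-\chi^*):(\dot p-\dot p^*)+\kappa(|\dot p|-\nu:\dot p)\big)\\
\ge c\,\psi(d(t))-C\int_{t_0}^t\min\{r^2,1\}\dd V-C|\chi(t_0)-\chi^*(t_0)|.
\end{multline}
\end{lemma}

\begin{proof}
Replacing $p,p^*$ by $\gamma p,\gamma p^*$, we may assume $\gamma=1$. Let $s,s^*$ be the arc lengths of $p,p^*$ counted from $t_0$, and put $L:=s(t)$. By \eqref{eq:sat}, $\mu:=1-\max|\chi^*|>0$. We will choose a small $\ell\in(0,\frac12]$ and then a small $\eta\le\min\{\ell,\mu/8\}$.

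We may also assume $\chi(t_0)=\chi^*(t_0)$. Indeed, changing $\chi(t_0)$ by $y_0$ changes $\chi$ by $y_0\ee^{-s}$, hence $W$ by at most $2|y_0|$ and $d(t)$ by at most $|y_0|$. Moreover, $\psi(x+x')\le4\psi(x)+4\psi(x')$.

Freeze $\chi^*$ and $\nu$ at $t_0$. Since $|\dot\chi^*|\le2|\dot p^*|$, Lemma \ref{lem:drucker} yields
\begin{equation}\label{eq:frozen}
W\ge\theta\Big(\frac\mu3\psi(L)+(1-|\nu(t_0)|)L\Big)-(2+\kappa)\eta L-2s^*(t).
\end{equation}
We distinguish three cases.
\begin{itemize}
\item (Elastic reference: $|\nu(t_0)|\le1-\mu/4$.) Then $|\nu|<1$ and $s^*=0$ on $[t_0,t]$. For small $\eta$, \eqref{eq:frozen} gives $W\ge cL$, while $d(t)\le4L$.

\item (Long paths: $L\ge\ell$.) Then $\psi(L)\ge\ell L$ and $s^*(t)\le\eta L/\ell$. If $\eta$ is small in terms of $\ell$, \eqref{eq:frozen} gives $W\ge cL$. Also $d(t)\le2+2L+2\eta\le CL$.

\item (Short paths: $L\le\ell$ and $|\nu(t_0)|>1-\mu/4$.) In this case the constants will not depend on $\ell$ and $\eta$. Write $\dot p=\dot s\,\omega$ with $|\omega|=1$, note that $\dot p^*=\dot s^*\nu$, and set
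\[
m:=\omega-\nu,\qquad a:=\nu-\chi^*,\qquad y:=\chi-\chi^*,\qquad z:=y-ra.
\]
Then $|r|\le\ell$, $|a|\le2$ and $|\dot a|\le2\dot V$. Since $|\nu|\ge1-\mu/2$, we have $a:\nu\ge\mu/4$. The equations give
\[
\dot p-\dot p^*=\dot s\,m+\dot r\,\nu,\qquad\dot z=\dot s\,(m-y)-r\dot a,\qquad|\dot p|-\nu:\dot p\ge\tfrac12|m|^2\dot s.
\]
With all integrals taken over $[t_0,t]$, define
\[
Y:=r(t)^2+\int|m|^2\dd s,\qquad Z:=\int r^2\dd V,\qquad M^2:=Z+\ell Y.
\]
The rate of $p$ is eliminated by the identity
\[
\int r^2\dd s=\int r^2\dd s^*+\tfrac13r(t)^3\le M^2.
\]
It follows that
\[
\max|z|\le\int(|m|+|z|+2|r|)\dd s+2\int|r|\dd V\le\tfrac12\max|z|+5M.
\]
Thus $\max|z|\le10M$ and $\int|y|^2\dd s\le CM^2$. Now split
\[
\int y:(\dot p-\dot p^*)=\int y:m\dd s+\int(a:\nu)\,r\dd r+\int z:\nu\dd r.
\]
The first term is at least $-CM\sqrt Y$. Integration by parts shows that the second is at least $\frac\mu8r(t)^2-2Z$. The third equals
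\[
r(t)\,z(t):\nu(t)-\int r\,(m-y):\nu\dd s+\int r^2\,\dot a:\nu-\int r\,z:\dot\nu,
\]
and its modulus is at most $C(M\sqrt Y+M^2)$. Altogether, by Young's inequality and for small $\ell$,
\[
W\ge\frac\mu8Y-C(M\sqrt Y+M^2)\ge\frac\mu{32}Y-CZ.
\]
Finally, $y=z+ra$ and $\int(\dot p-\dot p^*)=\int m\dd s+r(t)\nu(t)-\int r\dot\nu$. Hence $\psi(d(t))\le d(t)^2\le C(Y+Z)$.
\end{itemize}
In each case \eqref{eq:stab} follows.
\end{proof}

\subsection{Existence proof for the limit system}

Let $(u_\delta,\sigma_\delta,p_\delta,\chi_\delta)$, $0<\delta\le1$, be the solutions from Theorem \ref{thm:reg}, with $\nu_\delta$ as in \eqref{eq:perz2}.

\begin{lemma}[A priori estimates]\label{lem:apriori}
There is $C>0$ such that, for all $\delta$ and $t$,
\begin{itemize}
\item[(i)] $\|\sigma_\delta\|_{L^2}+\|\dot\sigma_\delta\|_{L^2}+\|\varrho\dot u_\delta\|_{L^2}+\|\varrho\ddot u_\delta\|_{L^2}+\|\di\sigma_\delta\|_{L^2}\le C$,
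\item[(ii)] $\|\dot p_\delta\|_{L^1}+\sqrt\delta\,\|\dot p_\delta\|_{L^2}\le C$,
\item[(iii)] $\|\dot u_\delta\|_{L^{n'}}+\|\e(\dot u_\delta)\|_{L^1}+\sqrt\delta\,\|\dot u_\delta\|_{H^1}\le C$,
\item[(iv)] $\sigma_\delta=\sigma_\delta'+\sigma_\delta''$ with $\|\sigma'_\delta\|_{L^6}\le C$ and $\|\sigma_\delta''\|_{L^2}\le C\sqrt\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the index $\delta$. Fix a point $x$ at which $\sigma$, $\dot p$ and $\chi$ are absolutely continuous in time. Write $\dot p=\lambda\omega$ and $\beta_j=1-\chi_j:\omega$ as before. The function
\[
\Phi:=\tfrac12\sum_jb_j\gamma_j\lambda^2\beta_j=\tfrac12\sum_jb_j\gamma_j\big(|\dot p|^2-|\dot p|\,\chi_j:\dot p\big)
\]
is nonnegative and absolutely continuous, and $\Phi(0)=0$. We claim that $\dot\sigma:\ddot p\ge\dot\Phi$ for a.e.\ $t$.

Both sides vanish a.e.\ on $\{\lambda=0\}$. On $\{\lambda>0\}$ we have $\sigma_D-X=(k+\delta\lambda)\omega$ and $\omega:\dot\omega=0$, so
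\[
(\dot\sigma_D-\dot X):\ddot p=\delta\dot\lambda^2+(k+\delta\lambda)\lambda|\dot\omega|^2\ge k\lambda|\dot\omega|^2.
\]
Furthermore, $\dot\beta_j=-\gamma_j\lambda\beta_j-\chi_j:\dot\omega$. The part of $\chi_j$ orthogonal to $\omega$ has length at most $\sqrt{2\beta_j}$. Therefore
\[
\dot\chi_j:\ddot p-\frac{\mathrm d}{\mathrm dt}\Big(\frac{\gamma_j}2\lambda^2\beta_j\Big)=\frac{\gamma_j^2}2\lambda^3\beta_j-\frac{\gamma_j}2\lambda^2\chi_j:\dot\omega\ge-\frac14\lambda|\dot\omega|^2.
\]
Since $k\ge b/4$, the claim follows. Thus $\int_{\Omega_t}\dot\sigma:\ddot p\ge0$, and \eqref{eq:E2} with Gronwall's lemma gives (i).

By (i) and \eqref{eq:E1}, $\int_\Omega\sigma:\dot p\le C$. As $\sigma:\dot p\ge(k-b)|\dot p|+\delta|\dot p|^2$, we obtain (ii). Estimate (iii) follows from $\e(\dot u)=\A\dot\sigma+\dot p$ and Korn's inequalities.

For (iv), let $\pi:=\operatorname{tr}\sigma/n$ and let $g\in L^2(\Omega)$ have mean zero. Then
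\[
\int_\Omega\pi g=-\int_\Omega(X+k\nu):\nabla\mathcal Bg-\int_\Omega\di\sigma\cdot\mathcal Bg-\delta\int_\Omega\dot p:\nabla\mathcal Bg.
\]
The first two terms are bounded by $C\|g\|_{L^{6/5}}$, because $W^{1,6/5}\subset L^2$. The last one is bounded by $C\sqrt\delta\|g\|_{L^2}$. Together with \eqref{eq:perz2} and the bound (i) for the mean of $\pi$, this gives (iv).
\end{proof}

By the Arzel\`a--Ascoli theorem in weak topologies, there is a sequence $\delta\searrow0$ along which, for every $t$,
\begin{gather*}
\sigma_\delta(t)\rightharpoonup\sigma(t),\quad\varrho\dot u_\delta(t)\rightharpoonup\varrho\dot u(t)\quad\text{in }L^2(\Omega),\\
p_\delta(t)\overset*\rightharpoonup p(t)\text{ in }\mathcal M(\ol\Omega),\qquad\chi_\delta(t)\overset*\rightharpoonup\chi(t)\text{ in }L^\infty(\Omega).
\end{gather*}
We may assume that $u_\delta$, $\varrho u_\delta$ and $\sigma_\delta$ converge weakly-star in the spaces of Definition \ref{def:weak}, and that
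\[
\int_0^T\big(|\dot p_\delta|+|\A\dot\sigma_\delta|\big)\dd t\ \overset*\rightharpoonup\ \Lambda\quad\text{in }\mathcal M(\ol\Omega).
\]
The limits $p$ and $\chi$ are Lipschitz in time with values in $\mathcal M(\ol\Omega)$ and $L^1(\Omega)$, respectively. For a.e.\ $x$ we have $\sigma(\cdot,x)\in H^1(0,T)$.

\begin{lemma}[Convergence properties]\label{lem:conv}\mbox{}
\begin{itemize}
\item[(i)] The map $x\mapsto\sigma(\cdot,x)$ belongs to $L^4(\Omega;C([0,T]))$.
\item[(ii)] $\int_{\Omega_t}\sigma_\delta\dot u_\delta\cdot\zeta\to\int_{\Omega_t}\sigma\dot u\cdot\zeta$ for all $t$ and all $\zeta\in L^\infty(\Omega;\R^n)$.
\item[(iii)] For a.e.\ $x$ there is $h(x)>0$ such that $|\sigma_D(t,x)|\le K-h(x)$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori} (iv), $\sigma'_\delta(t)\rightharpoonup\sigma(t)$ in $L^6$, and so $\sigma\in L^\infty(0,T;L^6)$. Assertion (i) follows by integrating
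\[
\max_t|\sigma|^4\le\frac1T\int_0^T|\sigma|^4+4\int_0^T|\sigma|^3|\dot\sigma|
\]
over $\Omega$.

The functions $\dot u_\delta(t)$ lie in a compact subset of $L^{6/5}$. Hence $\int_\Omega(\sigma_\delta'-\sigma)\dot u_\delta\cdot\zeta\to0$ for each $t$, boundedly. Interpolation between $L^{n'}$ and $H^1$ gives $\sqrt\delta\|\dot u_\delta\|_{L^2}\to0$ uniformly in $t$, so the contribution of $\sigma''_\delta$ vanishes as well. The weak convergence of $\dot u_\delta$ now yields (ii).

For (iii), put $h_\delta:=b_1(1-|\chi_1^0|)\exp(-\gamma_1\int_0^T|\dot p_\delta|)$, and let $h$ be a weak-star cluster point in $L^\infty(\Omega)$. By \eqref{eq:sat} and \eqref{eq:perz2} we have $|(\sigma_\delta)_D|\le K-h_\delta+\delta|\dot p_\delta|$, whence $|\sigma_D|\le K-h$. If $E$ has positive measure and $1-|\chi_1^0|\ge\alpha>0$ on $E$, Jensen's inequality gives $\int_Eh\ge b_1\alpha|E|\ee^{-C/|E|}>0$. Thus $h>0$ a.e.
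\end{proof}

We now localize. Almost every $x_0\in\Omega$ has the following properties; we call such points \emph{regular}.
\begin{itemize}
\item It is a Lebesgue point of $p^0$ and $\chi^0$, and of the map in Lemma \ref{lem:conv} (i) with exponent $4$. If $\varrho>0$, it is also a Lebesgue point with exponent $2$ of the $L^2(0,T)$-valued maps $x\mapsto\dot u(\cdot,x)$ and $x\mapsto\di\sigma(\cdot,x)$.
\item $\limsup_{r\to0}r^{-n}\Lambda(\ol{B_r})<\infty$, where $B_r:=B_r(x_0)$.
\item The path $\sigma^*:=\sigma(\cdot,x_0)$ lies in $H^1(0,T)$, and $\sigma_D^*$, $p^0(x_0)$, $\chi^0(x_0)$ satisfy the assumptions of Lemma \ref{lem:ref}.
\end{itemize}
For a regular point, let $(p^*,\chi^*)$ be a solution from Lemma \ref{lem:ref} and put $\nu:=(\sigma^*_D-X^*)/k$.

Fix $0\le\phi\in C_c^\infty(B_1(0))$ with integral $1$, and set $\phi_r:=r^{-n}\phi((\cdot-x_0)/r)$. For functions $g_\delta$ on $\Omega$ define the subadditive functional
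\[
\av{g_\delta}:=\limsup_{r\searrow0}\,\limsup_{\delta\searrow0}\int_\Omega\phi_r\,g_\delta\dd x,
\]
where $r$ runs through a fixed null sequence. Finally, let
\[
\Gamma_\delta(t):=\int_0^t\big(k|\dot p_\delta|+X_\delta:\dot p_\delta\big)\ \ge0.
\]

\begin{lemma}[Identification of the limit]\label{lem:ident}
At every regular point and for all $t\in[0,T]$,
\[
\av{|\chi_\delta(t)-\chi^*(t)|}=\av{|p_\delta(t)-p^*(t)|}=0,\qquad\av{\textstyle\int_0^t\sigma^*:\dot p^*-\Gamma_\delta(t)}\le0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The local energy inequality.} We show that
\begin{equation}\label{eq:local}
\av{\textstyle\int_0^t(\sigma_\delta-\sigma^*):\big(\e(\dot u_\delta)-\A\dot\sigma^*-\dot p^*\big)}\le0.
\end{equation}
The terms containing $\A\dot\sigma^*+\dot p^*$ tend to zero, by weak convergence and the Lebesgue point property of $\sigma$. With the rigid motion $R:=\Pi_r\dot u$, the remaining term is
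\[
\int_{\Omega_t}\phi_r(\sigma_\delta-\sigma^*):\e(\dot u_\delta)=-\int_{\Omega_t}(\sigma_\delta-\sigma^*)(\dot u_\delta-R)\cdot\nabla\phi_r-\int_{\Omega_t}\phi_r(\dot u_\delta-R)\cdot\di\sigma_\delta.
\]
By Lemma \ref{lem:conv} (ii), the first integral on the right converges to the same expression in $\sigma$ and $\dot u$. Lower semicontinuity in \eqref{eq:korn} gives $\int_0^T\|\dot u-R\|_{L^{n'}(B_r)}\le C\Lambda(\ol{B_r})$. So the modulus of this limit is at most
\[
C\Big(r^{-n}\int_{B_r}\max_{[0,T]}|\sigma(\cdot,x)-\sigma^*|^n\dd x\Big)^{1/n}\,r^{-n}\Lambda(\ol{B_r}),
\]
which tends to zero with $r$.

The second integral vanishes if $\varrho=0$. If $\varrho>0$, insert $\di\sigma_\delta=\varrho\ddot u_\delta-f$. The only nonlinear term is $-\frac\varrho2\int_\Omega\phi_r(|\dot u_\delta(t)|^2-|v^0|^2)$, and it is weakly upper semicontinuous. Hence the upper limit is at most
\[
-\int_{\Omega_t}\phi_r(\dot u-R)\cdot\di\sigma\le Cr^{-n}\|\dot u-\dot u(\cdot,x_0)\|_{L^2(B_r\times(0,T))}\|\di\sigma\|_{L^2(B_r\times(0,T))}.
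\]
Here we used that $\Pi_r$ is an orthogonal projection which fixes constants. This bound also tends to zero, and \eqref{eq:local} is proved.

\emph{Step 2: The variational inequality.} From $|\nu_\delta|\le1$ and $\nu:\dot p^*=|\dot p^*|$ we get $(\nu-\nu_\delta):\dot p^*\ge0$. Also $\delta\dot p_\delta:(\dot p_\delta-\dot p^*)\ge-\frac\delta4|\dot p^*|^2$. Therefore \eqref{eq:perz2} gives
\[
\int_0^t(\sigma_\delta-\sigma^*):(\dot p_\delta-\dot p^*)\ge W_\delta(t)-C\delta,
\]
where
\[
W_\delta(t):=\sum_jb_j\int_0^t\big((\chi_{j,\delta}-\chi_j^*):(\dot p_\delta-\dot p^*)+\kappa(|\dot p_\delta|-\nu:\dot p_\delta)\big).
\]
The elastic part of the integral in \eqref{eq:local} is at least $-C|\sigma^0-\sigma^0(x_0)|^2$. We conclude that
\begin{equation}\label{eq:Wneg}
\av{W_\delta(t)}\le0\qquad\text{for all }t.
\end{equation}

\emph{Step 3: Gronwall's argument.} Choose $0=t_0<\dots<t_N=T$ so that Lemma \ref{lem:stab} applies on each subinterval for each $j$. This partition depends on $x_0$, but not on $\delta$, $r$ or $x$. For $t\in(t_i,t_{i+1}]$ put $F_\delta(t):=\sum_j\psi(d_j(t))$, where $d_j$ is the distance from that lemma for $(p_\delta,\chi_{j,\delta})(\cdot,x)$ with starting time $t_i$. Adding \eqref{eq:stab} over $j$ and over the subintervals, we obtain a.e.\ in $\Omega$
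\begin{equation}\label{eq:sum}
cF_\delta(t)\le W_\delta(t)+C\int_0^t\min\{F_\delta,1\}\dd V+C\sum_{l\le i}|\chi_\delta(t_l)-\chi^*(t_l)|.
\end{equation}
Let $F(t):=\av{F_\delta(t)}$. By \eqref{eq:Wneg} and Fatou's lemma for bounded functions,
\[
cF(t)\le C\int_0^t\min\{F,1\}\dd V+C\sum_{l\le i}\av{|\chi_\delta(t_l)-\chi^*(t_l)|}.
\]
Since $x\le\alpha+\psi(x)/\alpha$ for $0<\alpha\le1$, the equality $F(t)=0$ implies $\av{d_j(t)}=0$. The term with $l=0$ vanishes because $x_0$ is a Lebesgue point of $\chi^0$. Gronwall's lemma and induction on $i$ now give $F\equiv0$. As $x_0$ is also a Lebesgue point of $p^0$, the first two assertions follow. Moreover, \eqref{eq:sum} yields $\av{-W_\delta(t)}\le0$.

\emph{Step 4: The plastic work.} Since $\sigma_D^*=X^*+k\nu$,
\[
\int_0^t\sigma^*:\dot p^*-\Gamma_\delta(t)=-W_\delta(t)-\int_0^t\sigma^*:(\dot p_\delta-\dot p^*)-\int_0^t(X_\delta-X^*):\dot p^*.
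\]
Integrate the middle term by parts in time. The function $|p_\delta-p^*|$ is dominated by $C+|p^0|+\int_0^T|\dot p_\delta|$, which is independent of time and has finite $\av{\cdot}$. The last assertion thus follows from Step 3 and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]\mbox{}
\begin{itemize}
\item (Balance of forces and strain decomposition)\\
Equations \eqref{eq:force}, \eqref{eq:wkin} and the initial conditions are linear and pass to the limit.

\item (Flow rule and hardening law)\\
For a.e.\ regular point $x_0$ and all $t\in T\mathbb Q\cap[0,T]$, we have $\int\phi_r\chi(t)\to\chi(t,x_0)$ and $\int\phi_r\dd p(t)\to p^a(t,x_0)$ as $r\searrow0$. For these $t$, Lemma \ref{lem:ident} shows
\[
\chi(t,x_0)=\chi^*(t),\qquad p^a(t,x_0)=p^*(t).
\]
Both $\chi$ and $p^a$ are Lipschitz in time with values in $L^1(\Omega)$. So continuous extension in $t$ gives measurable representatives which, for a.e.\ $x_0$, coincide with $(\chi^*,p^*)$ on $[0,T]$. In particular, they are in $H^1(0,T)$ and satisfy \eqref{eq:flow} and \eqref{eq:hard}. Monotone convergence along dyadic partitions gives $\int_{\Omega_T}|\dot p^a|\le CT$. Hence $p^a,\chi_j\in W^{1,1}(0,T;L^1(\Omega))$.

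\item (Energy inequality)\\
By \eqref{eq:power}, inequality \eqref{eq:EI} is equivalent to
\begin{equation}\label{eq:EI2}
\Big[\int_\Omega\tfrac12\big(\varrho|\dot u|^2+\A\sigma:\sigma\big)\Big]_0^t+\int_{\Omega_t}\sigma:\dot p^a+K\operatorname{Var}(p^s;0,t)\le\mathcal W_{\rm ext}(0,t).
\end{equation}
Fix $t$ and a subsequence with $\Gamma_\delta(t)\overset*\rightharpoonup\Gamma$ in $\mathcal M(\ol\Omega)$. Integrate \eqref{eq:E1} in time. The right-hand side converges, the quadratic terms are weakly lower semicontinuous, and $\int_0^t\sigma_\delta:\dot p_\delta\ge\Gamma_\delta(t)$. It remains to bound $\Gamma(\ol\Omega)$ from below.

Lemma \ref{lem:ident} gives $\Gamma^a\ge\int_0^t\sigma:\dot p^a$ a.e.\ in $\Omega$. For the singular part, consider a solution of \eqref{eq:hard} on a time interval, with increments $\Delta p$, $\Delta\chi_j$ and arc length $L$. Then $\int\chi_j|\dot p|=\Delta p-\Delta\chi_j/\gamma_j$. We use $|\chi_j|^2\ge2\chi_j:\omega_0-1$ for a unit tensor $\omega_0$ with $\omega_0:\Delta p=|\Delta p|$. Since $\kappa>1$ and $L\ge|\Delta p|$, we get
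\begin{align*}
\kappa L+\int\chi_j:\dot p&=\kappa L+\frac{\Delta|\chi_j|^2}{2\gamma_j}+\int|\chi_j|^2|\dot p|\\
&\ge(\kappa-1)L+2|\Delta p|-\frac9{2\gamma_j}\ge(\kappa+1)|\Delta p|-\frac9{2\gamma_j}.
\end{align*}
Multiply by $b_j$ and sum. For any partition $0=\tau_0<\dots<\tau_N=t$ this gives
\[
\Gamma_\delta(t)\ge K\sum_i|p_\delta(\tau_i)-p_\delta(\tau_{i-1})|-CN\qquad\text{a.e.\ in }\Omega.
\]
The inequality persists for the limit measures, and the constant $CN$ does not affect their singular parts. Hence $\Gamma^s(\ol\Omega)\ge K\operatorname{Var}(p^s;0,t)$, and \eqref{eq:EI2} follows.

\item (Energy balance)\\
Let $(u,\sigma,p,\chi)$ be any weak solution. For a.e.\ $t$ we have $|\sigma_D(t)|\le K$ and $\di\sigma(t)\in L^2$. Then $\sigma(t)\in L^6$, as in Lemma \ref{lem:apriori} (iv).

Cover $\ol\Omega$ by Lipschitz charts, translate and mollify $\sigma(t)$ in each chart, and glue with a partition of unity. This standard construction (cf.\ \cite{DDM}) gives $\sigma_m\in C^\infty(\ol\Omega)$ with $|(\sigma_m)_D|\le K$ such that $\sigma_m\to\sigma(t)$ in $L^6$ and $\di\sigma_m\to\di\sigma(t)$ in $L^2$. If $\varrho=0$, then $\di\sigma_m\to0$ even in $L^6$.

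Let $\Delta$ denote the increment between $t$ and $t+\tau$. Testing the increment of \eqref{eq:wkin} with $\sigma_m$ and letting $m\to\infty$ yields
\begin{equation}\label{eq:hill}
-\int_\Omega\Delta(u-w)\cdot\di\sigma(t)\le\int_\Omega\sigma(t):\Delta\big(\A\sigma-\e(w)+p^a\big)+K|\Delta p^s|(\ol\Omega).
\end{equation}
The function $t\mapsto\operatorname{Var}(p^s;0,t)$ is Lipschitz, and its increment bounds $|\Delta p^s|(\ol\Omega)$. Divide \eqref{eq:hill} by $\tau$, let $\tau\searrow0$ for a.e.\ $t$, insert \eqref{eq:force} and integrate in time. The result is the reverse of \eqref{eq:EI2}.
\end{itemize}
This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
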